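# A short proof of Ernst's theorems on $n$-supercyclic matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst proved that a subspace of $\mathbb R^N$ with dense orbit under a linear map has dimension at least $\lfloor (N+1)/2\rfloor$, and that this bound is sharp. We give a proof of about one page, which obtains the lower bound by taking the trace of an orthogonal projection. His theorem on strong $n$-supercyclicity follows in a few more lines. We also determine, for every real matrix, the least dimension of a subspace with dense orbit. This answers two questions of Ernst.

## 1. Introduction

A linear map $T$ on $\mathbb R^N$ is *$n$-supercyclic* (Feldman [3]) if some $n$-dimensional subspace $M$ has dense orbit $\bigcup_{k\ge0}T^kM$. Let $m(T)$ be the least such $n$. Enlarging $M$ preserves density, so $T$ is $n$-supercyclic exactly when $m(T)\le n\le N$.

The map $T$ is *strongly $n$-supercyclic* (Shkarin [9]) if, for some $M$, the subspaces $T^kM$ all have dimension $n$ and form a dense subset of the Grassmannian of $n$-dimensional subspaces. Both notions are invariant under similarity.

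### Previous results

Herzog [7] showed that $m(T)\ge2$ when $N\ge3$. Bourdon, Feldman and Shapiro [1] showed that no proper complex subspace of $\mathbb C^N$ has dense orbit under a complex linear map.

The best previous results over $\mathbb R$ are due to Ernst [2]. Let $\rho(T)$ be the number of real eigenvalues of $T$ plus the number of conjugate pairs of non-real eigenvalues, counted with algebraic multiplicity. Ernst calls this the relative size of $T$.

**Theorem 1 (Ernst).** *Let $N\ge2$. Every linear map $T$ on $\mathbb R^N$ satisfies*
$$m(T)\ \ge\ \rho(T)\ \ge\ \Big\lfloor\frac{N+1}{2}\Big\rfloor ,$$
*and some $T$ has $m(T)=\lfloor (N+1)/2\rfloor$.*

**Theorem 2 (Ernst).** *If $N\ge3$ and $1\le n<N$, no linear map on $\mathbb R^N$ is strongly $n$-supercyclic.*

The only earlier proofs I know are those in the 39-page paper [2]. There a basis of $M$ is put in staircase form, and the growth of coefficients is estimated by nested inductions. Separate arguments treat sums of rotations, a single Jordan block, blocks of equal modulus and blocks of different moduli. The result of [1] is used as an input. Theorem 2 then needs duality, quotients and a separate analysis of $\mathbb R^4$.

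### What is new

Section 2 proves Theorems 1 and 2 in full. It treats all Jordan forms at once, has no induction or basis reduction, and uses no earlier result on supercyclicity.

The idea is to split $\dim T^kM$ into $\rho(T)$ weights, one for each coordinate line or plane of the real Jordan form. The weights are unchanged by the rotational part of $T$, and for that reason they converge as $k\to\infty$. If the orbit is dense, each limit is at least $1$.

Section 3, which is not needed for Theorems 1 and 2, proves an exact formula that I believe is new. For invertible $T$, put
$$d(T)=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\big(\{\pi\}\cup\{\arg\lambda:\lambda\in\mathbb C\text{ is an eigenvalue of }T\}\big)-1 .$$

**Theorem 3.** *If $T$ is invertible, then $m(T)=N-d(T)$. Otherwise $m(T)=N$.*

The factorization $T=RS$ used below is the classical multiplicative Jordan decomposition. Ferraiol, Patrão and Seco [4] use it to study dynamics on flag manifolds. The principle behind our Lemma, that iterating the factor with positive eigenvalues produces a limit, is also known. See [4], and Karimov [8], who derives it for semialgebraic sets from o-minimality. We prove the Lemma directly.

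## 2. Proofs of Theorems 1 and 2

Write $P_F$ for the orthogonal projection onto a subspace $F$.

**Lemma.** *Let $S$ be a real $N\times N$ matrix whose eigenvalues are all real and positive, and let $M\neq\{0\}$ be a subspace of $\mathbb R^N$. Then $P_{S^kM}$ converges as $k\to\infty$.*

*Proof.* Call a sequence *tame* if it is a finite linear combination of sequences $k^ar^k$, with $a\ge0$ an integer and $r>0$. Sums and products of tame sequences are tame. A nonzero tame sequence is asymptotic to one term $c\,k^ar^k$ with $c\ne0$: take the largest $r$ that occurs, and then the largest $a$. Hence a bounded quotient of two tame sequences converges.

By the Jordan form, the entries of $S^k$ are tame. Let the columns of $A$ be a basis of $M$, and put $A_k=S^kA$. Then
$$P_{S^kM}=A_k\,(A_k^{\top}A_k)^{-1}A_k^{\top}.$$
By Cramer's rule, each entry of this matrix is a quotient of tame sequences, with denominator $\det(A_k^\top A_k)>0$. As an entry of an orthogonal projection, it lies in $[-1,1]$. So it converges. ∎

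### The weights

If $T$ is singular and $M$ is a proper subspace, the orbit of $M$ lies in $M\cup\operatorname{ran}T$, which is not dense. Thus $m(T)=N$ for singular $T$.

Now let $T$ be invertible. After a change of basis, $T$ is in real Jordan form. Each of its blocks factors as
$$
\begin{pmatrix} rQ& I&&\\ &rQ&\ddots&\\ &&\ddots&I\\ &&&rQ\end{pmatrix}
=
\begin{pmatrix} Q&&&\\ &Q&&\\ &&\ddots&\\ &&&Q\end{pmatrix}
\begin{pmatrix} rI& Q^{-1}&&\\ &rI&\ddots&\\ &&\ddots&Q^{-1}\\ &&&rI\end{pmatrix},
$$
and the two factors commute. Here $r>0$, and $Q$ is the scalar $\pm1$ for a real eigenvalue, or a $2\times2$ rotation for a non-real pair. Therefore $T=RS=SR$, where:

- $S$ is triangular with positive diagonal;
- $R$ is orthogonal and preserves each summand of an orthogonal decomposition $\mathbb R^N=E_1\oplus\dots\oplus E_\rho$ into consecutive coordinate lines and planes, one for each diagonal copy of $Q$.

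Here $\rho=\rho(T)$. Since $\dim E_i\le2$, we have $\rho\ge\lceil N/2\rceil=\lfloor (N+1)/2\rfloor$.

Define the *weights* of a subspace $F$ by
$$w_i(F)=\operatorname{tr}(P_{E_i}P_F)=\sum_{e}\|P_Fe\|^2\qquad(1\le i\le\rho),$$
where $e$ runs over any orthonormal basis of $E_i$. They add up to $\operatorname{tr}P_F=\dim F$.

Since $P_{RF}=RP_FR^{-1}$ and $R$ commutes with $P_{E_i}$, we have $w_i(RF)=w_i(F)$. Hence $w_i(T^kM)=w_i(S^kM)$. By the Lemma, for every subspace $M\ne\{0\}$,
$$\ell_i:=\lim_{k\to\infty}w_i(T^kM)\ \text{ exists, and }\ \ell_1+\dots+\ell_\rho=\dim M. \tag{1}$$

### Proof of Theorem 1

*Lower bound.* Suppose the orbit of $M$ is dense. Each tail $\bigcup_{k\ge p}T^kM$ is also dense, being the image of the orbit under the homeomorphism $T^p$. So
$$\liminf_{k\to\infty}\operatorname{dist}(x,T^kM)=0\qquad\text{for every }x\in\mathbb R^N. \tag{2}$$
For a unit vector $e\in E_i$ we have
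$$w_i(T^kM)\ \ge\ \|P_{T^kM}\,e\|^2=1-\operatorname{dist}(e,T^kM)^2 .$$
By (2), $\ell_i\ge1$ for every $i$. By (1), $\dim M\ge\rho$.

*Sharpness.* We use Ernst's example. Let $s=\lfloor N/2\rfloor$, and choose $\theta_1,\dots,\theta_s$ so that $\pi,\theta_1,\dots,\theta_s$ are linearly independent over $\mathbb Q$. Kronecker's theorem [6, Ch. XXIII] says that, under this hypothesis, the points $(e^{\mathrm ik\theta_1},\dots,e^{\mathrm ik\theta_s})$, $k\ge0$, are dense in the $s$-torus. By polar coordinates,
$$\bigcup_{k\ge0}\big(e^{\mathrm ik\theta_1}\mathbb R\times\dots\times e^{\mathrm ik\theta_s}\mathbb R\big)\quad\text{is dense in }\mathbb C^s. \tag{3}$$
This set is the orbit of $\mathbb R^s$ under $D=\operatorname{diag}(e^{\mathrm i\theta_1},\dots,e^{\mathrm i\theta_s})$ acting on $\mathbb C^s\cong\mathbb R^{2s}$. That settles $N=2s$. For $N=2s+1$, take $D\oplus1$ on $\mathbb C^s\oplus\mathbb R$ and the subspace $\mathbb R^s\oplus\mathbb R$. ∎

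### Proof of Theorem 2

The topology of the Grassmannian is given by the metric $\|P_F-P_{F'}\|$. Suppose the subspaces $T^kM$ are dense in it. Then their union is dense in $\mathbb R^N$, so $m(T)\le n<N$ and $T$ is invertible.

Since $1\le n<N$, the Grassmannian has no isolated points. So every $n$-dimensional $F$ is the limit of a subsequence of $(T^kM)$. By (1) and continuity, $w_1(F)=\ell_1$ for every such $F$.

As $N\ge3$, the standard basis satisfies $e_1\in E_1$ and $e_N\perp E_1$. Therefore
$$w_1\big(\operatorname{span}(e_1,e_2,\dots,e_n)\big)=1+w_1\big(\operatorname{span}(e_N,e_2,\dots,e_n)\big),$$
a contradiction. ∎

**Remark.** The proof of the lower bound also works over $\mathbb C$, with complex coefficients in tame sequences and conjugate transposes in the Lemma. There $R$ is a diagonal unitary matrix and the $E_i$ are the $N$ complex coordinate lines. The conclusion is $\dim_{\mathbb C} M\ge N$, which is the theorem of Bourdon, Feldman and Shapiro [1]. (For another proof that no complex line has dense orbit when $N\ge 2$, see [5].)

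## 3. The exact value of $m(T)$

### Proof of Theorem 3

The singular case was treated above. Let $T=RS$ be invertible, as in Section 2, and put $d=d(T)$. Let $\theta_1,\dots,\theta_s$ be the angles by which $R$ rotates the planes among the $E_i$. The arguments of the non-real eigenvalues of $T$ are the $\pm\theta_j$. We can therefore number the planes so that $\pi,\theta_1,\dots,\theta_d$ is a basis of the rational vector space in the definition of $d(T)$.

*Upper bound.* We may assume $d\ge1$. For $j\le d$, let $\lambda_j$ be an eigenvalue with argument $\theta_j$, and let $f_j\ne0$ be a complex row vector with $f_jT=\lambda_jf_j$.

By rational independence, the $2d$ eigenvalues $\lambda_j,\bar\lambda_j$ are distinct. So the $2d$ eigenvectors $f_j,\bar f_j$ are linearly independent, and hence so are the real and imaginary parts of the $f_j$. The real linear map
$$f=(f_1,\dots,f_d):\mathbb R^N\to\mathbb C^d$$
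is thus surjective, and therefore open.

The subspace $M=f^{-1}(\mathbb R^d)$ has dimension $N-d$. Since $f_jT^{-k}=\lambda_j^{-k}f_j$,
$$T^kM=f^{-1}\big(e^{\mathrm ik\theta_1}\mathbb R\times\dots\times e^{\mathrm ik\theta_d}\mathbb R\big).$$
By (3), with $d$ in place of $s$, the orbit of $M$ is the preimage of a dense set under an open map. So it is dense.

*Lower bound.* Clearing denominators, choose an even integer $q>0$ and integers $a_{jl}$ with
$$q\theta_j\equiv\sum_{l=1}^d a_{jl}\theta_l\pmod{2\pi}\qquad(1\le j\le s).$$
For $t\in\mathbb R^d$, let $G(t)$ rotate the $j$-th plane by $\sum_l a_{jl}t_l$ and act as the identity on the lines among the $E_i$. The map $G$ is smooth and $2\pi$-periodic in each variable. Moreover, $R^{qp}=G(p\theta_1,\dots,p\theta_d)$ for every integer $p$. So all powers of $R$ lie in the compact set of orthogonal matrices
$$K=\bigcup_{b=0}^{q-1}R^b\,G(\mathbb R^d).$$

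Let $M$ have dense orbit. By the Lemma, $P=\lim P_{S^kM}$ exists. It satisfies $P^2=P$ and $\operatorname{tr}P=\dim M$, so its range $L$ has dimension $\dim M$.

Fix $x\in\mathbb R^N$. By (2) and compactness, there is a sequence of indices $k\to\infty$ along which $\operatorname{dist}(x,T^kM)\to0$ and $R^k\to g\in K$. Along this sequence,
$$x=\lim P_{T^kM}\,x=\lim R^kP_{S^kM}R^{-k}x=gPg^{-1}x\in gL .$$
Thus $\mathbb R^N$ is covered by the images of the $q$ smooth maps
$$\mathbb R^d\times L\to\mathbb R^N,\qquad (t,y)\mapsto R^bG(t)y\qquad(0\le b<q).$$
A smooth image in $\mathbb R^N$ of a Euclidean space of dimension less than $N$ has Lebesgue measure zero. Hence $d+\dim M\ge N$. ∎

### Ernst's questions

At the end of Section 2 of the arXiv version of [2], Ernst asks whether a real Jordan block on $\mathbb R^{2p}$ can be $(2p-2)$-supercyclic, and what its best constant is. He also asks whether his lower bound for direct sums with distinct moduli has an analogue for Jordan blocks of modulus one. Theorem 3 answers both questions.

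**Corollary.**

1. *A real Jordan block $J$ on $\mathbb R^{2p}$ with non-real eigenvalues $re^{\pm \mathrm i\theta}$ has $m(J)=2p-1$ if $\theta/\pi$ is irrational, and $m(J)=2p$ otherwise. In particular, it is never $(2p-2)$-supercyclic.*
2. *For all real square matrices $T_1$ and $T_2$, we have $m(T_1\oplus T_2)\ge m(T_1)+m(T_2)$.*

*Proof.* In part 1, $d(J)$ is $1$ or $0$ respectively. In part 2, if either summand is singular, then $m(T_1\oplus T_2)$ is the dimension of the whole space. Otherwise use $d(T_1\oplus T_2)\le d(T_1)+d(T_2)$. ∎
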